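\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\KL{\operatorname{KL}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\1{{\mathbf 1}}

\begin{document}
\title[The Supermarket Model on a Network]{The Supermarket Model on a Network, with Arrival Rate Tending to One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the supermarket model in which the $n$ servers are the vertices of a network. Customers arrive at rate $\la n$, with exponential service requirements of mean~1. Each inspects the two ends of a random edge and joins the server with less work. For vertex-transitive networks, with $\la\in[1/2,1)$ depending arbitrarily on the network, we determine exactly when the equilibrium is given by the mean-field equations. Let $q$ be the probability that a random walk on the network, stopped with probability $1-\la$ before each step, returns to its starting point. We show that the mean-field prediction is asymptotically correct if and only if $q\to0$, and that the error in the mean queue length is then of order exactly~$q$. For large networks of bounded degree, subject to a mild connectivity condition, the error stays bounded as $\la\to1$ if and only if the limiting graph is transient. Thus the cubic lattice matches the complete graph to within an additive constant, whereas the square lattice loses at least a constant factor.
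\end{abstract}

\maketitle

\section{Introduction}\label{Sintro}

In the supermarket model, customers arrive at a bank of $n$ servers at total rate $\la n$. Each inspects $d$ randomly chosen servers and joins the least loaded. For fixed $\la<1$ and $d$, the servers become independent as $n\to\infty$, and the equilibrium is given by the fixed point of the \emph{mean-field equations} \cite{vdk,mitz,lmcd}. Brightwell and Luczak \cite{bl} showed that this description survives in a range where $\la\to1$ and $d\to\infty$, and suggested that it holds much more widely. For later work with $\la\to1$, see \cite{bfl,vcm,kal}.

These papers all assume that any servers can be inspected together. If the servers form a network, and only neighbours can be compared, then the basic question is: for which networks, and how close to capacity, is the mean-field description correct? For fixed $\la$, Budhiraja, Mukherjee and Wu \cite{bmw} and Rutten and Mukherjee \cite{rm} give sufficient conditions, under which the degrees tend to infinity. For bounded degree, Gast \cite{gast} gives a numerical approximation. At the other extreme, Cardinaels, Borst and van Leeuwaarden \cite{cbl} show, for the type of system considered below, that the network becomes irrelevant if $n$ is fixed and $\la\to1$. We know of no earlier necessary and sufficient condition that allows the network and $\la$ to vary together.

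In this paper, we give such a condition for all vertex-transitive networks. We take $d=2$, and we measure the load of a server by its \emph{work}, as in \cite{blp,hvh}, whereas \cite{bl} uses the number of customers. Our proofs depend on this choice, and we do not settle the corresponding question for the shortest-queue rule. The least-work rule needs no knowledge of service requirements: it is equivalent to letting a customer wait at both servers, and be served by the first to become available \cite{abv}.

We now describe the model. A \emph{network} is a symmetric stochastic matrix $P$ with zero diagonal, indexed by a set $V$ of $n$ servers. Throughout, we assume that $P$ is \emph{transitive}: the permutations of $V$ preserving $P$ act transitively. We fix a server $o$. A vertex-transitive graph is identified with the transition matrix of its simple random walk.

Customers arrive in a Poisson process of rate $\la n$, where $\la\in[1/2,1)$, and we set $\eps=1-\la$. Their service requirements are independent exponential random variables of mean~1. A customer picks a server $u$ uniformly and a server $v$ with probability $P(u,v)$, and joins the one with less remaining work. If both are idle, the customer joins the one that has been idle longer. Servers work at unit speed, in order of arrival.

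The state is a vector $x\in\R^V$, where $x_u$ is the remaining work at $u$ if $u$ is busy, and minus its current idle time otherwise. All coordinates decrease at unit rate. A customer with requirement $S$ replaces the smaller of the two inspected coordinates, say $x_u$, by $x_u^++S$. Ties have probability zero in equilibrium, and are broken by a fixed ordering of~$V$.

Let $W=\E x_o^+$ be the mean work per server in equilibrium. This is also the mean queue length. Indeed, a customer with waiting time $w$ contributes $Sw+S^2/2$ to the time integral of the work, which has mean $\E w+1$, and Little's law applies. The mean-field predictions \cite{hvh} for the probability that $x_o>t\ge0$, and for $W$, are
$$
F_0(t)=\frac{\la}{\la^2+(1-\la^2)e^t},\qquad W_0=\frac1\la\log\frac1{1-\la^2}.
$$

Consider a random walk from $o$ with transition matrix $P$, which is stopped with probability $1-\la$ before each step. Let $q$ be the probability that it returns to $o$. Equivalently,
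$$
G=(I-\la P)^{-1},\qquad g=G(o,o)=1+\sum_{j\ge2}\la^jP^j(o,o),\qquad q=1-\frac1g.
$$

\begin{theorem}\label{thm.main}
For any sequence of transitive networks and arrival rates in $[1/2,1)$, we have $W-W_0\to0$ if and only if $q\to0$. In that case, in equilibrium, the workloads of any $o(1/q)$ servers are asymptotically independent, and for each real $z$
\begin{equation}\label{eq.gumbel}
\mathbb P\Big(\max_u x_u\le\log\frac{\la n}{1-\la^2}+z\Big)\to\exp(-e^{-z}).
\end{equation}
\end{theorem}

Apart from (\ref{eq.gumbel}), this is immediate from the following quantitative result. Here and below, $c$ and $C$ denote positive absolute constants, which may change from line to line.

\begin{theorem}\label{thm.technical}
For every transitive network and every $\la\in[1/2,1)$, the following hold in equilibrium.
\begin{itemize}
\item[(i)] $\mathbb P(x_o>t)\ge F_0(t)$ for all $t\ge0$, and $W-W_0\ge cq/\sqrt{1-q}$.
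\item[(ii)] If $q\le c$, then $W-W_0\le Cq$. Moreover, for every $A\subseteq V$, the law of $(x_u)_{u\in A}$ is within $C\sqrt{|A|q}$, in total variation, of the product of its marginals.
\end{itemize}
\end{theorem}

By (i), $W-W_0$ is the Wasserstein distance between the true and the predicted laws of a workload. So the theorem shows that this distance is of order exactly $q$ whenever either quantity is small.

To illustrate the criterion, we list the order of $g-1$ for some networks; these are standard random walk estimates. For the complete graph it is $1/(n\eps)$, and for the hypercube it is $1/(n\eps)+1/\log n$. Now join two points of the torus $\Z_L^m$, with $m$ fixed, when all their coordinates differ by at most $\ell$, where $2\le\ell<L/2$. Then $g-1$ has order
$$
\frac1{n\eps}+\frac1{\ell\sqrt\eps}\quad(m=1),\qquad
\frac1{n\eps}+\frac{\log(1/\eps)}{\ell^2}\quad(m=2),\qquad
\frac1{n\eps}+\frac1{\ell^m}\quad(m\ge3).
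$$
So, given that $n\eps\to\infty$, a ring needs degree much larger than $\eps^{-1/2}$, and the plane needs degree much larger than $\log(1/\eps)$. In three dimensions any degree tending to infinity suffices, however quickly $\la\to1$.

If the degree is bounded, then $q$ does not tend to zero. But $W_0\to\infty$ as $\la\to1$, and we may still ask whether $W-W_0$ stays bounded. Call an infinite connected vertex-transitive graph of degree $\Delta$ \emph{well connected} if more than $\Delta$ edges leave every finite set of at least two vertices. Examples are $\Z^m$ for $m\ge2$, and regular trees of degree at least~3.

\begin{theorem}\label{thm.sparse}
\begin{itemize}
\item[(i)] Let $\Gamma_1,\Gamma_2,\dots$ be finite vertex-transitive graphs converging locally to a well connected graph $\Gamma$. If $\Gamma$ is transient, then $\limsup_i(W-W_0)$ is bounded uniformly in $\la$. If $\Gamma$ is recurrent, then $\liminf_i(W-W_0)\to\infty$ as $\la\to1$.
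\item[(ii)] For each $m\ge3$ there is a constant $C_m$ such that, on the nearest-neighbour torus $\Z_L^m$, we have $W\le W_0+C_m$ whenever $n\eps\ge C_m$. For $m\le2$, we always have $W\ge(1+c)W_0$.
\end{itemize}
\end{theorem}

In the transient case the load is very evenly balanced: by (\ref{eq.tight}) below, a typical workload is within a bounded distance of $\log(1/\eps)$.

Our starting point is an explicit formula for the equilibrium density. It can be regarded as a workload version of the product forms of Visschers, Adan and Weiss \cite{vaw} and Adan and Weiss \cite{aw}; see also \cite{abv}. In this version, the equilibrium is a random surface, namely the continuous solid-on-solid model above a soft wall in a weak external field. Surfaces with a wall and a field are studied by Velenik \cite{vel}, and fluctuation bounds without a wall are given in \cite{bs,mp,sel}. A link between two-choice allocation on graphs \cite{ptw}, which has no departures, and the Gaussian free field was suggested by Peres; see \cite{bf}, and \cite{oke} for lower bounds.

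Two further ingredients allow us to reach an error $O(q)$, uniformly in the degree and in $\la$. One is an inequality that removes the wall at the cost of a factor~2 (Proposition~\ref{prop.compare}). Its proof uses a monotone change of variables, in the spirit of \cite{mcc}. The other is a variance bound with no dependence on the degree (Lemma~\ref{lem.var}). It starts from the representation of the surface as a mixture of Gaussian fields, as do \cite{bs,sel}. Our lower bounds use deterministic shifts of the surface, as in the classical Mermin--Wagner argument.

Section~\ref{sec.heuristics} explains why $q$ is the relevant quantity. We find the equilibrium in Section~\ref{sec.eqm}, and express $W-W_0$ in terms of covariances in Section~\ref{sec.tails}. Section~\ref{sec.sym} contains the two ingredients just described. Upper and lower bounds are proved in Sections~\ref{sec.upper} and~\ref{sec.lower}, and (\ref{eq.gumbel}) in Section~\ref{sec.max}.

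\section{Heuristics}\label{sec.heuristics}

This section is for motivation only. Let $F(t)$ be the equilibrium probability that $x_o>t$. Balancing the crossings of a level $t>0$ gives
$$
-F'=F-\la F^2-\la K,
$$
where $K(t)$ is the covariance between the events that the two inspected servers have work above $t$. Setting $K=0$ gives $F_0$.

The source of $K$ is the fluctuation of the local average $Y=\sum_vP(o,v)x_v$. Displacing the workloads by a small vector $\psi$ costs relative entropy of order
$$
\la\langle\psi,(I-P)\psi\rangle+\eps\|\psi\|^2=\langle\psi,(I-\la P)\psi\rangle.
$$
The first term comes from comparisons between neighbours. The second comes from the idle servers, which have density $\eps$ and alone determine the overall level. We therefore expect local averages to fluctuate like those of a Gaussian field with covariance $G$. This suggests that $\Var Y$ has order $(PGP)(o,o)=(g-1)/\la^2$.

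For bounded degree, the typical workload is the height $t$ from which a server falls to zero with probability $\eps$. A single server can fall while its neighbours stay put, with probability about $e^{-t}$, just as in the complete graph. Alternatively a large region can sink, with probability about $e^{-ct^2/g}$. On a transient graph $g$ is bounded, so the first mechanism dominates. In the plane, $g$ and $t$ both have order $\log(1/\eps)$, and the two compete.

The wall at zero destroys the symmetry needed to make these estimates rigorous. We shall therefore compare the equilibrium with a symmetric surface, and carry out the estimates there.

\section{The Equilibrium Distribution}\label{sec.eqm}

For $\alpha,\beta>0$, let $\mu_{\alpha,\beta}$ be the probability measure on $\R^V$ with density $e^{-H}/Z$, where
$$
H(x)=\la\sum_{\{u,v\}}P(u,v)|x_u-x_v|+\sum_u(\alpha x_u^++\beta x_u^-),
$$
and the first sum is over unordered pairs. We need two cases:
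$$
\pi=\mu_{\eps,\la},\qquad \nu=\mu_{\eps/2,\eps/2}.
$$
Note that $\nu$ is invariant under $x\mapsto-x$.

\begin{proposition}\label{prop.eqm}
The unique equilibrium distribution of the process is $\pi$.
\end{proposition}

\begin{proof}
As arrivals are Poisson, it is enough to consider the chain of states just before arrivals. We write $\pi$ also for the density, and observe that
$$
\pi(x)\propto\exp\Big(\sum_{\{u,v\}}2\la P(u,v)\min(x_u,x_v)-\sum_ux_u^+\Big).
$$
Fix $x$, and a server $u$ with $x_u>0$. Let $x^z$ be $x$ with $x_u$ replaced by $z$. In state $x^z$, customers join $u$ at rate $r(z)=2\la\sum_vP(u,v)\1\{z<x_v\}$. Since $r(z)=2\la$ for very negative $z$,
$$
\int_{-\infty}^{x_u}\pi(x^z)r(z)e^{-(x_u-z^+)}\,dz
=\pi(x)\int_{-\infty}^{x_u}r(z)e^{-\int_z^{x_u}r}\,dz=\pi(x).
$$
So, if the state just before an arrival has density $\pi$, then the state just after has density $\pi(x)N(x)/\la n$, where $N(x)$ is the number of positive coordinates. Write $N_t=N(x+t\1)$. We have $\pi(x+t\1)=\pi(x)\exp(\la nt-\int_0^tN_s\,ds)$. Hence the density just before the next arrival is
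$$
\int_0^\infty e^{-\la nt}\pi(x+t\1)N_t\,dt=\pi(x)\int_0^\infty N_te^{-\int_0^tN_s\,ds}\,dt=\pi(x).
$$

From any state, there is positive probability that all servers become idle, and then receive one customer each, in order of decreasing idle time. So the $(n+1)$-step transition law from any state has a component with positive density on $(0,\infty)^V$. No two stationary distributions are therefore mutually singular, and uniqueness follows.
\end{proof}

We shall use three standard facts about $\mu=\mu_{\alpha,\beta}$.

\emph{Association.} As $H(x\vee y)+H(x\wedge y)\le H(x)+H(y)$, any two increasing functions are non-negatively correlated under $\mu$, and also under $\mu(\,\cdot\mid x_o>t)$. This is the FKG inequality for densities \cite{kr}.

\emph{Log-concavity.} As $H$ is convex, every non-constant linear function $X$ of $x$ has a log-concave density \cite{pre}. By Borell's lemma \cite{bor},
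\begin{equation}\label{eq.borell}
\E\exp\Big(\frac{|X-\E X|}{C\E|X-\E X|}\Big)\le2.
\end{equation}

\emph{Integration by parts.} For Lipschitz $f$, and the derivative $\partial_\psi$ in any direction $\psi$, we have $\E\partial_\psi f=\E[f\,\partial_\psi H]$.

\section{Tails and Covariances}\label{sec.tails}

Let $\mu=\mu_{\alpha,\beta}$. We set
$$
F(t)=\mu(x_o>t),\quad B_t=\sum_vP(o,v)\1\{x_v>t\},\quad K(t)=\Cov(\1\{x_o>t\},B_t),
$$
adding a subscript $\pi$ or $\nu$ where necessary. By association, $K\ge0$. The function $F$ is a decreasing bijection from $\R$ to $(0,1)$, so we may define functions on $(0,1)$ by
\begin{gather*}
\kappa(F(t))=\la\E[1-B_t\,;\,x_o>t]=\la F(t)(1-F(t))-\la K(t),\\
\kappa_0(p)=\la p(1-p),\qquad b(p)=\min\{\alpha p,\beta(1-p)\}.
\end{gather*}
Thus $0\le\kappa\le\kappa_0$.

\begin{lemma}\label{lem.ode}
We have $F(0)=\beta/(\alpha+\beta)$ and $-F'=\kappa(F)+b(F)$.
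\end{lemma}

\begin{proof}
We have
$$
\partial_uH=\la\sum_vP(u,v)\sgn(x_u-x_v)+\alpha\1\{x_u>0\}-\beta\1\{x_u<0\}.
$$
Summing $\E\partial_uH=0$ over $u$ gives the value of $F(0)$. Integrating $\partial_ue^{-H}$ over $\{x_u>t\}$ gives $-F'(t)=\E[\partial_uH;x_u>t]$. We average this over $u$. Pairs with both coordinates above $t$ cancel, and the remaining pairs contribute $\kappa(F(t))$. The last two terms of $\partial_uH$ contribute $\alpha F(t)$ if $t\ge0$, and $\alpha F(0)-\beta(F(t)-F(0))=\beta(1-F(t))$ if $t<0$. In both cases this is $b(F(t))$.
\end{proof}

Set $t_*=-\log(1-\la^2)$, and note that $t_*\le W_0\le t_*+1$.

\begin{corollary}\label{cor.excess}
Under $\pi$, for $t\ge0$,
\begin{gather}
\frac{F(t)}{1-\la F(t)}=\frac{\la}{1-\la^2}\exp\Big(-t+\int_0^t\frac{\la K}{F(1-\la F)}\Big),\label{eq.tail}\\
W-W_0=\int_0^\infty\frac{\la K}{1-\la F}.\label{eq.excess}
\end{gather}
In particular $F(t)\ge F_0(t)\ge1-e^{t-t_*}$, and
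\begin{equation}\label{eq.tight}
\E|x_o-t_*|\le W-W_0+5.
\end{equation}
\end{corollary}

\begin{proof}
Here $F(0)=\la$, and $-F'=F(1-\la F)-\la K$ on $(0,\infty)$. Integrating the derivatives of $\log(F/(1-\la F))$ and of $\log(1-\la F)$ gives (\ref{eq.tail}) and (\ref{eq.excess}). The function $F_0$ is the solution of (\ref{eq.tail}) with $K=0$, so $F\ge F_0$.

For $t<0$ we have $-F'\ge\la(1-F)$, so $\E x_o^-\le\eps/\la\le1$. Also $\int_0^{t_*}(1-F)\le1$. Hence $\E(t_*-x_o)^+\le2$, and $\E|x_o-t_*|\le W-t_*+4$.
\end{proof}

Let $\xi_t$ be the conditional probability that $x_o>t$, given all the other coordinates. Differentiating the conditional density gives, for $v\ne o$,
\begin{equation}\label{eq.response}
\partial_v\xi_t=2\la P(o,v)\Cov\big(\1\{x_o>t\},\1\{x_o>x_v\}\mid(x_u)_{u\ne o}\big).
\end{equation}
We also set
$$
Y=\sum_vP(o,v)x_v,\qquad D(\mu)=\int_{\R}\frac{K(t)}{F(t)}\,dt.
$$
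The next lemma controls all levels $t$ at once, however far into the tail, by the single number $\Var Y$.

\begin{lemma}\label{lem.tilt}
If $\Var Y\le c$, then $D(\mu)\le C\Var Y$, and $\Var\xi_t\le CF(t)^2\Var Y$ for all $t$.
\end{lemma}

\begin{proof}
By (\ref{eq.response}), $\partial_v\log\xi_t\le2P(o,v)$, so $e^{2Y}/\xi_t$ is increasing. For any function $h\ge0$ not depending on $x_o$, we have $\E[h/\xi_t\mid x_o>t]=\E h/F(t)$. Now let $f\ge0$ be an increasing function not depending on $x_o$. Association under $\mu(\,\cdot\mid x_o>t)$, applied to $f$ and $e^{2Y}/\xi_t$, gives
\begin{equation}\label{eq.tilt}
\E[f\mid x_o>t]\le\frac{\E[fe^{2Y}]}{\E e^{2Y}}.
\end{equation}
Taking $f=B_t$, we find that $K(t)/F(t)\le\Cov(B_t,e^{2Y})/\E e^{2Y}$. Integrating over $t$ yields
$$
D(\mu)\le\frac{\Cov(Y,e^{2Y})}{\E e^{2Y}}.
$$
Taking $f=\xi_t$, and then $f=e^{2Y}$, we find that
$$
\E\xi_t^2=F(t)\E[\xi_t\mid x_o>t]\le F(t)^2\,\frac{\E[e^{2Y}\mid x_o>t]}{\E e^{2Y}}\le F(t)^2\frac{\E e^{4Y}}{(\E e^{2Y})^2}.
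$$
Both ratios of moments are unchanged if we centre $Y$. When $\Var Y\le c$, (\ref{eq.borell}) shows that they are at most $C\Var Y$ and $1+C\Var Y$ respectively.
\end{proof}

In the other direction, the integrated covariance is a measure of dependence. We write $\KL$ for relative entropy, and $\pi^+=\pi(\,\cdot\mid x_o>0)$.

\begin{lemma}\label{lem.entropy}
Work either under $\pi$, with $J=\R$, or under $\pi^+$, with $J=(0,\infty)$. Let $\rho$ be the conditional density of $x_o$ given the other coordinates, and let $\rho'$ be an independent copy of $\rho$. Then
$$
\E\KL(\rho\|\rho')=2\la\int_J\Cov(\1\{x_o>t\},B_t)\,dt.
$$
\end{lemma}

\begin{proof}
Let $\xi_t,\xi_t'$ be the tails of $\rho,\rho'$, and let $B_t,B_t'$ be the corresponding local averages. On $J$, the derivative of $\log(\rho/\rho')$ is $2\la(B_t-B_t')$. Also $\xi_t-\xi'_t$ vanishes at any finite end of $J$, and decays exponentially at any infinite end. Integrating by parts,
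$$
\KL(\rho\|\rho')+\KL(\rho'\|\rho)=\int_J(\rho-\rho')\log\frac\rho{\rho'}=2\la\int_J(\xi_t-\xi_t')(B_t-B_t')\,dt.
$$
Now take expectations, noting that $\Cov(\xi_t,B_t)=\Cov(\1\{x_o>t\},B_t)$.
\end{proof}

\section{The Symmetric Model}\label{sec.sym}

We first compare $\pi$ with $\nu$. The key point is that the interaction in $H$ is linear once the order of the coordinates is fixed. Applying the same increasing map to every coordinate preserves this order, so its effect on the mean energy is determined by $\kappa$.

\begin{lemma}\label{lem.transport}
Let $\mu_{\alpha,\beta}$ have data $H,Z,F,\kappa,b$, and let $\mu_{\tilde\alpha,\tilde\beta}$ have data $\tilde H,\tilde Z,\tilde b$. Then
$$
\frac1n\log\frac{\tilde Z}{Z}\ge\int_0^1\log\frac{\kappa+b}{\kappa+\tilde b}\,dp.
$$
\end{lemma}

\begin{proof}
Define $T:\R\to\R$ by
$$
T'(t)=\frac{\kappa+b}{\kappa+\tilde b}\big(F(t)\big),\qquad T(t_0)=0,\quad\text{where }F(t_0)=\frac{\tilde\beta}{\tilde\alpha+\tilde\beta}.
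$$
As $b/\tilde b$ is bounded above and below, $T$ is increasing and bi-Lipschitz. Let $Tx=(T(x_u))_{u\in V}$. Writing each difference as an integral over levels, we have, under $\mu_{\alpha,\beta}$,
\begin{gather*}
\la\sum_{\{u,v\}}P(u,v)\E|T(x_u)-T(x_v)|=n\int_\R T'\kappa(F),\\
\E\big[\tilde\alpha T(x_o)^++\tilde\beta T(x_o)^-\big]=\int_{t_0}^\infty\tilde\alpha FT'+\int_{-\infty}^{t_0}\tilde\beta(1-F)T'=\int_\R T'\,\tilde b(F).
\end{gather*}
By Lemma~\ref{lem.ode}, it follows that $\E\tilde H(Tx)=n\int_\R(-F')=n$. The special case $(\tilde\alpha,\tilde\beta)=(\alpha,\beta)$, where $T$ is the identity, gives $\E H(x)=n$. A change of variables and Jensen's inequality now yield
$$
\frac{\tilde Z}Z=\E\Big[e^{H(x)-\tilde H(Tx)}\prod_uT'(x_u)\Big]\ge\exp\big(n\E\log T'(x_o)\big).
$$
Since $F(x_o)$ is uniform on $(0,1)$, this is the required inequality.
\end{proof}

\begin{proposition}\label{prop.compare}
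For every transitive network and every $\la\in[1/2,1)$,
$$
W-W_0+\la\int_{-\infty}^0K_\pi\le2D(\nu).
$$
\end{proposition}

\begin{proof}
We have $b_\pi=\min\{\eps p,\la(1-p)\}$ and $b_\nu=\frac\eps2\min\{p,1-p\}\le\frac12b_\pi$. Set $\Phi(z)=\log\big((z+b_\pi)/(z+b_\nu)\big)$, suppressing the dependence on $p$. Applying Lemma~\ref{lem.transport} in both directions gives
\begin{equation}\label{eq.both}
\int_0^1\Phi(\kappa_\pi)\,dp\le\frac1n\log\frac{Z_\nu}{Z_\pi}\le\int_0^1\Phi(\kappa_\nu)\,dp.
\end{equation}
Moreover
$$
\frac{b_\pi}{2(z+b_\pi)^2}\le-\Phi'(z)=\frac{b_\pi-b_\nu}{(z+b_\pi)(z+b_\nu)}\le\frac{b_\pi}{(z+b_\nu)^2}.
$$
We subtract $\int\Phi(\kappa_0)\,dp$ from both ends of (\ref{eq.both}), and integrate these bounds from $\kappa$ to $\kappa_0$, to obtain
$$
\frac12\int_0^1\frac{b_\pi(\kappa_0-\kappa_\pi)}{(\kappa_\pi+b_\pi)(\kappa_0+b_\pi)}\,dp
\le\int_0^1\frac{b_\pi(\kappa_0-\kappa_\nu)}{(\kappa_\nu+b_\nu)(\kappa_0+b_\nu)}\,dp.
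$$

On the left, substitute $p=F_\pi(t)$, so that $|dp|=(\kappa_\pi+b_\pi)\,dt$ and $\kappa_0-\kappa_\pi=\la K_\pi$. The factor $b_\pi/(\kappa_0+b_\pi)$ equals $\eps/(1-\la F_\pi)$ for $t>0$, and equals $1/(1+F_\pi)\ge\eps$ for $t<0$. By (\ref{eq.excess}), the left side is at least
$$
\frac\eps2\Big(W-W_0+\la\int_{-\infty}^0K_\pi\Big).
$$
On the right, substitute $p=F_\nu(t)$, and use $b_\pi/(\kappa_0+b_\nu)\le\eps/(\la(1-p))$. The right side is then at most $\eps\int_\R K_\nu/(1-F_\nu)$, which equals $\eps D(\nu)$ by the symmetry of $\nu$.
\end{proof}

We now bound variances under $\nu$.

\begin{lemma}\label{lem.var}
For every $f\in\R^V$, we have $\Var_\nu\langle f,x\rangle\le144\,g\,\langle f,Gf\rangle$.
\end{lemma}

\begin{proof}
Write $H(x)=\sum_ec_e|y_e|$, where $y_e=\langle a_e,x\rangle$. There is one index $e$ for each pair $\{u,v\}$ with $P(u,v)>0$, having $a_e=\delta_u-\delta_v$ and $c_e=\la P(u,v)$. There is also one for each server $u$, having $a_e=\delta_u$ and $c_e=\eps/2$. We first show that, whenever $f=\sum_e\theta_ea_e$,
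\begin{equation}\label{eq.flow}
\Var\langle f,x\rangle\le3\sum_e\frac{\theta_e^2}{c_e}\E|y_e|.
\end{equation}

The identity
$$
e^{-c_e|y|}=\int_0^\infty\frac{c_e}{\sqrt{2\pi s}}\,e^{-y^2/2s-c_e^2s/2}\,ds
$$
provides positive random variables $(s_e)$, given which $x$ is centred Gaussian with inverse covariance $Q=\sum_ea_ea_e^{\mathsf T}/s_e$. Set $\eta_e=\langle a_e,Q^{-1}f\rangle$. Then
\begin{equation}\label{eq.two}
\Var\langle f,x\rangle=\E\langle f,Q^{-1}f\rangle=\sum_e\E\frac{\eta_e^2}{s_e}=\sum_e\theta_e\E\eta_e.
\end{equation}

Fix $e$, and let $\E'$ denote expectation given $(s_{e'})_{e'\ne e}$. Let $Q'$ be $Q$ with the term for $e$ omitted; it is invertible, as every server has a neighbour. Set $R=\langle a_e,Q'^{-1}a_e\rangle$. Under $\E'$, the variable $y_e$ has density proportional to $\exp(-c_e|y|-y^2/2R)$. Given also $s_e$, it is centred Gaussian with variance $z$, where $1/z=1/s_e+1/R$. By the Sherman--Morrison formula, $\eta_e=Az$, where $A=\langle a_e,Q'^{-1}f\rangle/R$ does not depend on $s_e$.

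We have $\E'z=\E'y_e^2$ and $\E'z^2=\frac13\E'y_e^4$. Integration by parts gives $3\E'y_e^2=c_e\E'|y_e|^3+\E'y_e^4/R$. Therefore
$$
\E'\frac{z^2}{s_e}=\E'z-\frac{\E'z^2}R=\frac{c_e}3\E'|y_e|^3.
$$
Since $(\E'y_e^2)^2\le\E'|y_e|\,\E'|y_e|^3$, we deduce that
$$
(\E'\eta_e)^2\le\frac3{c_e}\,\E'|y_e|\;\E'\frac{\eta_e^2}{s_e}.
$$
Applying the Cauchy--Schwarz inequality to the last sum in (\ref{eq.two}), over both $e$ and the conditioning, gives (\ref{eq.flow}).

Now let $M=\sum_ec_ea_ea_e^{\mathsf T}=\la(I-P)+\frac\eps2I$, so that $M^{-1}\preceq2G$. Take $\theta_e=c_e\langle a_e,M^{-1}f\rangle$, for which $\sum_e\theta_e^2/c_e=\langle f,M^{-1}f\rangle$. If $\sigma^2=\Var x_o$, then $\E|y_e|\le2\sigma$ for all $e$, by symmetry and transitivity. Hence $\Var\langle f,x\rangle\le12\sigma\langle f,Gf\rangle$. Taking $f=\delta_o$ shows that $\sigma\le12g$, and the result follows.
\end{proof}

\section{Upper Bounds}\label{sec.upper}

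\begin{proof}[Proof of Theorem~\ref{thm.technical}(ii)]
We have $(PGP)(o,o)=gq/\la^2$, so Lemma~\ref{lem.var} gives $\Var_\nu Y\le576g^2q$. If $q\le c$, then $D(\nu)\le Cq$ by Lemma~\ref{lem.tilt}, and $W-W_0\le Cq$ by Proposition~\ref{prop.compare}.

Let $\mathcal I$ be the mutual information under $\pi$ between $x_o$ and the other coordinates. By convexity of relative entropy, Lemma~\ref{lem.entropy}, (\ref{eq.excess}) and Proposition~\ref{prop.compare},
$$
\mathcal I=\E\KL(\rho\|\E\rho')\le\E\KL(\rho\|\rho')=2\la\int_\R K_\pi\le4D(\nu)\le Cq.
$$
By the chain rule, the law of $(x_u)_{u\in A}$ has relative entropy at most $|A|\,\mathcal I$ with respect to the product of its marginals. Pinsker's inequality completes the proof.
\end{proof}

For bounded degree, $\Var_\nu Y$ is not small. We work instead with averages over larger sets, and then descend to pairs one server at a time. For a positive integer $J$ and a set $A\subseteq V$, let
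$$
r_J=\sum_{j\ge2J}\la^jP^j(o,o),\qquad P_A=\sum_{u\in A,\,v\notin A}P(u,v).
$$

\begin{proposition}\label{prop.sparse}
There is an absolute constant $c_1>0$ such that the following holds. Suppose that $2\le k\le n$, $0<\gamma\le1$ and $g(2J/k+r_J)\le c_1$, and that $P_A\ge1+4\gamma$ whenever $2\le|A|<k$. Then $W-W_0$ is bounded by a constant depending only on $k$ and $\gamma$.
\end{proposition}

\begin{proof}
We work under $\nu$. Fix a truncation level $T>0$, and for non-empty $A\subseteq V$ set
$$
\phi_A=\exp\Big((1+\gamma)\min\big\{T,\ \min_{u\in A}x_u^+\big\}\Big)-1,\qquad f_A=\E\phi_A.
$$

Suppose first that $|A|=k$. We write $G=\sum_{j<2J}(\la P)^j+(\la P)^{2J}G$. The first part has operator norm at most $2J$. The second is positive semidefinite with diagonal entries $r_J$, so all its entries are at most $r_J$. By Lemma~\ref{lem.var}, the average $\bar x_A$ of the coordinates in $A$ has variance at most $144c_1$. It has mean zero, so (\ref{eq.borell}) gives $f_A\le\E e^{2|\bar x_A|}\le2$, provided $c_1$ is small enough.

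Now suppose that $2\le|A|<k$, and let $\partial_A=\sum_{u\in A}\partial_u$. We have $\partial_A\phi_A\le(1+\gamma)(1+\phi_A)$. On the event $\phi_A>0$, all coordinates in $A$ are positive, so
$$
\partial_AH\ge\la P_A+\eps-2\sum_{u\in A,\,v\notin A}P(u,v)\1\{x_v>x_u\}.
$$
Here $\la P_A+\eps\ge1+2\gamma$ and $P_A\le k$. Also, if $x_v>x_u$ for some $u\in A$, then $\phi_A=\phi_{A\cup\{v\}}$. Integration by parts therefore gives
$$
(1+\gamma)(1+f_A)\ge(1+2\gamma)f_A-2k\max_{v\notin A}f_{A\cup\{v\}},
$$
and so $1+f_A\le(3k/\gamma)(1+\max_{v\notin A}f_{A\cup\{v\}})$.

By downward induction, $1+f_A\le C':=3(3k/\gamma)^k$ whenever $|A|=2$. Letting $T\to\infty$, we see that $K(t)\le C'e^{-(1+\gamma)t}$ for $t\ge0$. By Lemma~\ref{lem.ode}, $-F'\le F$, so $F(t)\ge\frac12e^{-t}$ for $t\ge0$. Finally, $K$ is even, and $F(-t)\ge F(t)$ for $t\ge0$. Hence
$$
D(\nu)\le2\int_0^\infty\frac KF\le\frac{4C'}\gamma,
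$$
and the result follows from Proposition~\ref{prop.compare}.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm.sparse}]
Suppose that $\Gamma$ is transient, of degree $\Delta$. For fixed $\la$, the values of $g$ and $r_J$ for $\Gamma_i$ converge to those for $\Gamma$. The latter are at most their values at $\la=1$, and there $g<\infty$ and $r_J\to0$ as $J\to\infty$. So we may choose $J$ and then $k$, independently of $\la$, so that $g(2J/k+r_J)\le c_1$ for all large $i$.

For large $i$, every connected set of fewer than $k$ vertices of $\Gamma_i$ is contained, with its neighbours, in a ball isomorphic to one in $\Gamma$. Considering components, we see that $P_A\ge1+1/\Delta$ for $2\le|A|<k$. So Proposition~\ref{prop.sparse} applies with $\gamma=1/(4\Delta)$.

On $\Z_L^m$ with $m\ge3$, we have the standard bound $P^j(o,o)=O(j^{-m/2}+1/n)$. Thus $g=O(1+1/(n\eps))$ and $r_J=O(J^{-1/2}+1/(n\eps))$, with constants depending on $m$. The same argument applies once $n\eps$, and hence $L$, is large enough.
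\end{proof}

\section{Lower Bounds}\label{sec.lower}

In this section and the next, $H$, $F$, $K$ and $\E$ refer to $\pi$. We begin with the cost of a deterministic shift.

\begin{lemma}\label{lem.shift}
For $\psi\in\R^V$, the law of $x+\psi$ has relative entropy with respect to $\pi$ equal to
$$
\E[H(x+\psi)-H(x)]\le\la\langle\psi,(I-P)\psi\rangle+2\eps e^{\|\psi\|_\infty}\|\psi\|_2^2.
$$
Moreover, $\E(\partial_\psi H)^2\le4\langle\psi,(I-\la P)\psi\rangle$.
\end{lemma}

\begin{proof}
The formula for the relative entropy is immediate. As $\E\partial_\psi H=0$, we need only bound the second-order remainders. For a random variable $y$ whose density is at most $M$ on $[-|h|,|h|]$, we have
$$
\E\big[|y+h|-|y|-h\sgn y\big]\le Mh^2.
$$
Since $|\partial_uH|\le2$, the conditional density of $x_u$ given the other coordinates is at most~1. So the density of $x_u-x_v$ is at most~1, and the pair terms contribute at most $\la\langle\psi,(I-P)\psi\rangle$. The single-server term $\eps x_u^++\la x_u^-$ is $\frac12|x_u|$ plus a linear function. By Lemma~\ref{lem.ode} and Corollary~\ref{cor.excess}, the density of $x_u$ at $t$ is at most $2(1-F(t))\le4\eps e^{|t|}$. This gives the first bound.

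For the second, let $U_s=H(x+s\psi)-H(x)$. Then $\E e^{-U_s}=1$, so $\E U_s=\E[e^{-U_s}-1+U_s]$. As $s\to0$, $U_s/s$ converges boundedly to $\partial_\psi H$, almost surely. Hence $\E U_s/s^2\to\frac12\E(\partial_\psi H)^2$, and we apply the first bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.technical}(i)]
The inequality $F\ge F_0$ is in Corollary~\ref{cor.excess}. We shall show that
\begin{equation}\label{eq.lower}
W-W_0\ge c\sqrt g-5\qquad\text{and}\qquad W-W_0\ge cq.
\end{equation}
Together these give $W-W_0\ge cq\sqrt g=cq/\sqrt{1-q}$.

Take $\psi=G\delta_o$. Then $g=\psi_o=\Cov(x_o,\partial_\psi H)$, and $\E(\partial_\psi H)^2\le4g$, so $\Var x_o\ge g/4$. By (\ref{eq.borell}) and (\ref{eq.tight}), the standard deviation of $x_o$ is at most $C(W-W_0+5)$. This proves the first inequality in (\ref{eq.lower}).

For the second, we may assume that $W-W_0\le2^{-15}$. We use a superscript $+$ for quantities defined under $\pi^+$. For $t>0$, conditioning on whether $x_o>0$ gives
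$$
K(t)=\la K^+(t)+\la\eps F^+(t)\big(\E[B_t\mid x_o>0]-\E[B_t\mid x_o\le0]\big)\ge\la K^+(t),
$$
by association. Pinsker's inequality gives $\KL(\rho\|\rho')\ge2(\xi_t-\xi'_t)^2$, in the notation of Lemma~\ref{lem.entropy}. By that lemma and (\ref{eq.excess}), for every $t>0$,
\begin{equation}\label{eq.varplus}
W-W_0\ge\la^2\int_0^\infty K^+\ge2\la\Var^+\xi_t^+\ge\Var^+\xi_t^+.
\end{equation}

Choose $0<t_1<t_2$ with $F(t_1)=\la-\frac1{16}$ and $F(t_2)=\frac1{16}$. Under $\pi^+$, both $1-\xi^+_{t_1}$ and $\xi_{t_2}^+$ have mean at least $\frac1{16}$. By (\ref{eq.varplus}) and Chebyshev's inequality, both are at least $\frac1{32}$ with probability at least $\frac{15}{16}$. For each $v\ne o$, association gives $\pi(x_o>0,x_v>0)\ge\la^2$, so that
$$
\pi^+(t_1\le x_v\le t_2)\ge(\la^2-\tfrac18)/\la\ge\tfrac14.
$$
Formula (\ref{eq.response}) holds also under $\pi^+$. It shows that $\partial_v\xi_{t_1}^+\ge0$ always, and that for $x_v\in[t_1,t_2]$
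$$
\partial_v\xi^+_{t_1}=2\la P(o,v)\,\xi^+_{x_v}(1-\xi^+_{t_1})\ge2\la P(o,v)\,\xi^+_{t_2}(1-\xi^+_{t_1}).
$$
Hence $\E^+\partial_v\xi_{t_1}^+\ge c\la P(o,v)$.

Now take $\psi=G\delta_o/g-\delta_o$. Then $\psi\ge0$ and $\psi_o=0$, and a direct calculation gives
$$
\la(P\psi)_o=q,\qquad\langle\psi,(I-\la P)\psi\rangle=q.
$$
As $\psi_o=0$, we may integrate by parts in direction $\psi$ under $\pi^+$. By Lemma~\ref{lem.shift}, $\E^+(\partial_\psi H)^2\le8q$. Using (\ref{eq.varplus}), we conclude that
$$
cq\le\E^+\partial_\psi\xi_{t_1}^+=\Cov^+(\xi_{t_1}^+,\partial_\psi H)\le\sqrt{8q(W-W_0)},
$$
as required.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm.sparse}]
If $\Gamma$ is recurrent, then $\lim_ig\to\infty$ as $\la\to1$, so (i) follows from (\ref{eq.lower}).

Now consider $\Z_L^m$ with $m\le2$. Here $q\ge c$, so $W-W_0\ge c$, and we may assume that $\eps$ is small. Let $G',g'$ be defined with $\la'=1-\sqrt\eps$ in place of $\la$. Since $P^{2j}(o,o)\ge c/j$, we have $g'\ge c\log(1/\eps)$. Set
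$$
s=\min\big\{\tfrac12\log(1/\eps),\ g'/8\big\},\qquad\psi=-sG'\delta_o/g'.
$$
Then $\psi_o=-s$ and $\|\psi\|_\infty=s$. By Lemma~\ref{lem.shift}, the law of $x+\psi$ has relative entropy at most
$$
2\langle\psi,(I-\la'P)\psi\rangle=2s^2/g'\le s/4.
$$

Let $M$ be the median of $x_o$; by Corollary~\ref{cor.excess}, $M\ge t_*-\log2\ge s$. The event $\{x_o\le M-s\}$ has probability $\frac12$ after the shift. Its probability $p$ under $\pi$ therefore satisfies $\frac12\log(1/p)\le s/4+\log2$. On the other hand, $p\le e^{M-s-t_*}$ by Corollary~\ref{cor.excess}. Hence $M\ge t_*+s/2-\log4$, and
$$
W\ge\int_0^{t_*}F+\tfrac12(M-t_*)\ge W_0+\frac s4-3.
$$
As $s\ge cW_0$, this completes the proof.
\end{proof}

\section{The Maximum Workload}\label{sec.max}

It remains to prove (\ref{eq.gumbel}). Suppose that $q\to0$. Since $1/n\le P^2(o,o)\le4(g-1)$, we have $P^2(o,o)\to0$ and $n\to\infty$.

By (\ref{eq.tight}) and (\ref{eq.borell}), each moment of $x_o-t_*$ stays bounded. Theorem~\ref{thm.technical}(ii), applied to pairs, then shows that $\max_{u\ne v}\Cov(x_u,x_v)\to0$. Therefore
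$$
\Var Y\le P^2(o,o)\Var x_o+\max_{u\ne v}\Cov(x_u,x_v)\to0.
$$
We may now apply Lemma~\ref{lem.tilt} to $\pi$ itself. It shows that $D(\pi)\to0$, and that $\Var\xi_t=o(F(t)^2)$ uniformly in $t$.

The integral in (\ref{eq.tail}) is at most $D(\pi)+W-W_0$, because
$$
\frac1{F(1-\la F)}=\frac1F+\frac\la{1-\la F}.
$$
So it tends to zero uniformly in $t$. Taking $t=\log(\la n/(1-\la^2))+z$, we obtain $nF(t)\to e^{-z}$.

We finish with Chen's method \cite{chen}. Let $N$ be the number of servers with $x_u>t$, and let $N'$ be the number of these other than $o$. For each fixed $j\ge1$, transitivity gives
\begin{align*}
j\,\pi(N=j)&=n\E[\xi_t\,;\,N'=j-1]\\
&=nF(t)\,\pi(N'=j-1)+o(1)=e^{-z}\pi(N=j-1)+o(1).
\end{align*}
As $\E N$ is bounded, $N$ converges in distribution to a Poisson variable with mean $e^{-z}$. In particular $\pi(N=0)\to\exp(-e^{-z})$, which completes the proof of Theorem~\ref{thm.main}.

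\begin{thebibliography}{99}\small

\bibitem{aw} I. Adan and G. Weiss, A skill based parallel service system under FCFS-ALIS: steady state, overloads, and abandonments, \emph{Stoch. Syst.} \textbf{4} (2014), 250--299.

\bibitem{abv} U. Ayesta, T. Bodas and I. M. Verloop, On a unifying product form framework for redundancy models, \emph{Perform. Eval.} \textbf{127--128} (2018), 93--119.

\bibitem{bf} N. Bansal and O. Feldheim, The power of two choices in graphical allocation, arXiv:2106.06051.

\bibitem{bor} C. Borell, Convex measures on locally convex spaces, \emph{Ark. Mat.} \textbf{12} (1974), 239--252.

\bibitem{blp} M. Bramson, Y. Lu and B. Prabhakar, Asymptotic independence of queues under randomized load balancing, \emph{Queueing Syst.} \textbf{71} (2012), 247--292.

\bibitem{bfl} G. Brightwell, M. Fairthorne and M. J. Luczak, The supermarket model with bounded queue lengths in equilibrium, \emph{J. Stat. Phys.} \textbf{173} (2018), 1149--1194.

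\bibitem{bl} G. Brightwell and M. J. Luczak, The supermarket model with arrival rate tending to one, arXiv:1201.5523.

\bibitem{bs} D. Brydges and T. Spencer, Fluctuation estimates for sub-quadratic gradient field actions, \emph{J. Math. Phys.} \textbf{53} (2012), 095216.

\bibitem{bmw} A. Budhiraja, D. Mukherjee and R. Wu, Supermarket model on graphs, \emph{Ann. Appl. Probab.} \textbf{29} (2019), 1740--1777.

\bibitem{cbl} E. Cardinaels, S. Borst and J. S. H. van Leeuwaarden, Heavy-traffic universality of redundancy systems with assignment constraints, arXiv:2005.14566.

\bibitem{chen} L. H. Y. Chen, Poisson approximation for dependent trials, \emph{Ann. Probab.} \textbf{3} (1975), 534--545.

\bibitem{gast} N. Gast, The power of two choices on graphs: the pair-approximation is accurate, \emph{SIGMETRICS Perform. Eval. Rev.} \textbf{43} (2015), 69--71.

\bibitem{hvh} T. Hellemans and B. Van Houdt, On the power-of-$d$-choices with least loaded server selection, \emph{Proc. ACM Meas. Anal. Comput. Syst.} \textbf{2} (2018), article 27.

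\bibitem{kal} E. Yu. Kalimulina, Critical heavy traffic and diffusion limits for shortest-of-$d$ dynamic routing, arXiv:2611.22569.

\bibitem{kr} S. Karlin and Y. Rinott, Classes of orderings of measures and related correlation inequalities I, \emph{J. Multivariate Anal.} \textbf{10} (1980), 467--498.

\bibitem{lmcd} M. J. Luczak and C. McDiarmid, On the maximum queue length in the supermarket model, \emph{Ann. Probab.} \textbf{34} (2006), 493--527.

\bibitem{mp} A. Magazinov and R. Peled, Concentration inequalities for log-concave distributions with applications to random surface fluctuations, arXiv:2006.05393.

\bibitem{mcc} R. J. McCann, A convexity principle for interacting gases, \emph{Adv. Math.} \textbf{128} (1997), 153--179.

\bibitem{mitz} M. Mitzenmacher, The power of two choices in randomized load balancing, \emph{IEEE Trans. Parallel Distrib. Syst.} \textbf{12} (2001), 1094--1104.

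\bibitem{oke} O. Okechukwu, Local decisions, diffusive influence, and lower bounds for graphical balanced allocation, arXiv:2609.38726.

\bibitem{ptw} Y. Peres, K. Talwar and U. Wieder, Graphical balanced allocations and the $(1+\beta)$-choice process, \emph{Random Structures Algorithms} \textbf{47} (2015), 760--775.

\bibitem{pre} A. Pr\'ekopa, On logarithmic concave measures and functions, \emph{Acta Sci. Math. (Szeged)} \textbf{34} (1973), 335--343.

\bibitem{rm} D. Rutten and D. Mukherjee, Load balancing under strict compatibility constraints, arXiv:2008.07562.

\bibitem{sel} M. Sellke, Localization of random surfaces with monotone potentials and an FKG-Gaussian correlation inequality, arXiv:2402.18737.

\bibitem{vcm} S. M. Varma, F. Castro and S. T. Maguluri, Power-of-$d$ choices load balancing in the sub-Halfin--Whitt regime, arXiv:2208.07539.

\bibitem{vel} Y. Velenik, Entropic repulsion of an interface in an external field, \emph{Probab. Theory Related Fields} \textbf{129} (2004), 83--112.

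\bibitem{vaw} J. Visschers, I. Adan and G. Weiss, A product form solution to a system with multi-type jobs and multi-type servers, \emph{Queueing Syst.} \textbf{70} (2012), 269--298.

\bibitem{vdk} N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich, Queueing system with selection of the shortest of two queues: an asymptotic approach, \emph{Probl. Inf. Transm.} \textbf{32} (1996), 15--27.

\end{thebibliography}

\end{document}
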